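\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\df{\mathrm d}
\newcommand\Df{\mathrm D}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\ut{\mathrm u}
\newcommand\st{\mathrm s}
\newcommand\eps{\varepsilon}
\newcommand\D{\mathcal D}
\newcommand\G{\mathcal G}
\newcommand\J{\mathcal J}
\newcommand\K{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Q{\mathcal Q}
\newcommand\Ord{\mathcal O}
\newcommand\tOrd{\widetilde{\mathcal O}}
\newcommand\scp[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Continuation and breakdown of the exponentially small transversality
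for whiskered tori with a frequency ratio of Roth type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pendulum is coupled to two rotors with fast frequencies
$(1,\Omega)/\sqrt\eps$ by a perturbation of size $\mu=\eps^p$. For the silver
ratio and $p>3$, Delshams, Gonchenko and Guti\'errez found 4 homoclinic orbits
that remain transverse for all small $\eps$. We lower the exponent to $p>1/2$
and treat all ratios $\Omega=[a_1,a_2,\ldots]$ of Roth type, a set of full
measure. For their reversible perturbation, and apart from an explicit
borderline family, transversality persists for all small $\eps$ if and only if
eventually $a_n$ is even and $a_na_{n+1}\le12$. In contrast, for every quadratic
ratio and for almost every ratio, it persists for almost every choice of the
phases of the perturbation.
\end{abstract}

\section{Introduction and setup}

\subsection{Background and state of the art}

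When a whiskered torus has fast frequencies
\[
  \omega_\eps=\frac{\omega}{\sqrt\eps},\qquad \omega=(1,\Omega),\qquad 0<\Omega<1,
\]
an analytic perturbation of size $\mu=\eps^p$ separates its whiskers by an amount
that is exponentially small in $\eps$. The harmonics governing this
\emph{splitting} change infinitely often as $\eps\to0$, and each change may
produce a homoclinic tangency. The \emph{continuation} problem asks whether the
homoclinic orbits are transverse for \emph{all} small $\eps$.

The Poincar\'e--Melnikov approximation was justified for a pendulum with two fast
frequencies in \cite{DGJS97}. For generalizations of Arnold's example
\cite{Arnold64} this was done with the Hamilton--Jacobi equation in
\cite{Sauzin01,LMS03}, and with flow-box coordinates in \cite{DGS04}.
Continuation was proved for the golden ratio in \cite{DG04}, under a condition on
the phases of the perturbation, and for the silver ratio $\sqrt2-1$ in
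\cite{silver}, which is our starting point. Bifurcations of homoclinic points in
Arnold's example were studied formally and numerically in \cite{SV01}.

For other ratios the closest result is \cite{quadratic}. It covers all quadratic
ratios for $p>3$, but excludes neighborhoods of the transition values of $\eps$
and leaves continuation to a separate study of each ratio. It gives $4\kappa$
transverse orbits, with $\kappa=1$ in the cases explored numerically, and it
suggests that the Hamilton--Jacobi method could lower the exponent. For ratios of
constant type, \cite{constant} bounds the maximal splitting distance from below,
also for $p>3$. The arithmetic of the dominant harmonics is studied further in
\cite{FSV18,MV26}. The works \cite{cubic} (three fast frequencies) and
\cite{Gulkanov26} (one fast and one slow frequency) concern other regimes. To our
knowledge, the golden and silver ratios are the only ones for which continuation
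has been proved in the present model.

We give a single argument for a set of ratios of full measure, valid for $p>1/2$.
The exponent of a harmonic is a \emph{norm} of its integer vector. Hence, as in
Minkowski's theory of successive minima, the two dominant vectors form a basis of
$\Z^2$, and the harmonics competing for the second place lie on one lattice line.
Their sum is described by an explicit polynomial whose zeros decide continuation.

The analytic tools are borrowed. We use the Lagrangian KAM scheme of \cite{LM01},
the Hamilton--Jacobi equation and the straightening of its characteristic field
\cite{Sauzin01}, Fourier norms as in \cite{GS12} (where the forced pendulum with
golden frequencies is treated), and a variable width of analyticity as in
\cite{DR88}. The exponent $1/2$ is reached by estimating the first order terms
harmonic by harmonic.

\subsection{Setup}

We take the Hamiltonian of \cite{silver}, in the variables
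$(x,y,\varphi,I)\in\T\times\R\times\T^2\times\R^2$:
\begin{gather}
  H=\scp{\omega_\eps}{I}+\tfrac12\scp{\Lambda I}{I}+\frac{y^2}2+\cos x-1
    +\mu\cos x\,f(\varphi),\label{eq:H}\\
  f(\varphi)=\sum_{k\in\Z^2,\ k_2\ge0}\ee^{-\rho|k|}
    \cos(\scp k\varphi-\sigma_k).\label{eq:f}
\end{gather}
Here $\rho>0$, $|k|=|k_1|+|k_2|$, and $\Lambda$ is any real symmetric matrix; no
nondegeneracy of $\Lambda$ is needed. We put $\sigma_{-k}=-\sigma_k$ for $k_2>0$.
The \emph{reversible case}, which is that of \cite[Th.~1]{silver}, is
$\sigma_k\equiv0$.

We always assume that $\Omega=[a_1,a_2,\ldots]$ is of \emph{Roth type}: for each
$\nu>0$ there is $c_\nu>0$ such that
\begin{equation}\label{eq:roth}
  |\scp k\omega|\ge c_\nu|k|^{-1-\nu},\qquad k\in\Z^2\setminus\{0\}.
\end{equation}
This holds for almost every number, for all algebraic irrationals (Roth's
theorem), and for all numbers of \emph{constant type}, that is, with bounded $a_n$.

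In Section~\ref{sec:dominant} we construct an invariant torus in $\{x=y=0\}$ with
frequency $\omega_\eps$. The branches of its whiskers that follow the upper
separatrix $(x_0(s),y_0(s))=(4\arctan\ee^s,2/\cosh s)$ first meet the section
$x=\pi$ in graphs $I=\J^{\ut,\st}(\varphi)$. The \emph{splitting function} is
\[
  \M=\J^\ut-\J^\st=\nabla\Lc,
\]
and $\Lc:\T^2\to\R$ is the \emph{splitting potential}. By conservation of energy,
the zeros of $\M$ are the homoclinic orbits making one turn along the separatrix.
Simple zeros are the orbits that are transverse in the energy level. In the
reversible case $\Lc$ is even, so $\M$ vanishes at the four \emph{symmetric
points} $\{0,\pi\}^2$.

The \emph{Melnikov potential} is
$L(\theta)=\int_\R2f(\theta+t\omega_\eps)\cosh^{-2}t\,\df t$. Write
$\lambda_k=\scp k{\omega_\eps}$, and denote complex Fourier coefficients by hats.
Then $|\hat L_k|\le L_k$ for $k\ne0$, and
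$\hat L_k=\frac12L_k\ee^{-\ii\sigma_k}$ for $k_2\ne0$, where
\begin{equation}\label{eq:Lk}
  L_k=\frac{2\pi|\lambda_k|\,\ee^{-\rho|k|}}{\sinh(\pi|\lambda_k|/2)}
     =\frac{4\pi|\lambda_k|\,\ee^{-\beta(k)}}{1-\ee^{-\pi|\lambda_k|}},
  \qquad \beta(k):=\rho|k|+\frac\pi2|\lambda_k|.
\end{equation}
The successive minima of the norm $\beta$, and vectors attaining them, are denoted
\[
  \beta_1(\eps)=\min_{k\in\Z^2\setminus\{0\}}\beta(k)=\beta(S_1),\qquad
  \beta_2(\eps)=\min_{k\in\Z^2\setminus\Z S_1}\beta(k)=\beta(S_2).
\]

\subsection{Main result}

We write $f\preceq g$ if $f\le Cg$, and $f\sim g$ if $f\preceq g\preceq f$. We
write $f\lesssim g$, or $f=\tOrd(g)$, if $|f|\le C_\nu\eps^{-\nu}g$ for every
$\nu>0$. A quantity smaller than every power of $\eps$ is $\Ord(\eps^\infty)$.
Constants may depend on $\Omega,\rho,\Lambda,p$. At a zero of $\M$, the smallest
modulus of an eigenvalue of $\Df\M$ is called $m_*$.

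The relevant arithmetic condition is
\begin{equation}\label{eq:cond}
  a_n\ \text{is even}\quad\text{and}\quad a_na_{n+1}\le12,
  \qquad\text{for all large }n.
\end{equation}
That is, eventually only $2,4,6$ occur, and each $4$ or $6$ is followed by a $2$.

\begin{theorem}[main result]\label{thm:main}
Consider \eqref{eq:H}--\eqref{eq:f} in the reversible case, with $\Omega$ of Roth
type and $\mu=\eps^p$, $p>1/2$.
\begin{itemize}
\item[\rm(a)] One has $\max|\M|=\mu\,\eps^{-1/2+o(1)}\ee^{-\beta_1}$ as
$\eps\to0$. If $\Omega$ is of constant type, then
$\max|\M|\sim\mu\,\eps^{-1/2}\ee^{-\beta_1}$.
\item[\rm(b)] Suppose that \eqref{eq:cond} holds and that the blocks
$2,6,2,6,\ldots,2,6$ in $(a_n)$ have bounded length. Then for all small $\eps$ the
function $\M$ has exactly 4 zeros, all simple, and at each of them
\[
  |\det\Df\M|\sim\frac{\mu^2}{\sqrt\eps}\,\ee^{-\beta_1-\beta_2},\qquad
  m_*\succeq\mu\,\eps^{1/4}\ee^{-\beta_2}.
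\]
The last estimate is two-sided whenever $\beta_2-\beta_1$ exceeds a certain constant.
\item[\rm(c)] Suppose that \eqref{eq:cond} fails and that $a_n$ is not eventually
equal to $4$. Then there is a sequence $\eps_i\to0$ for which a symmetric point is
a non-simple zero of $\M$, so the whiskers have a homoclinic tangency.
\end{itemize}
\end{theorem}

For the silver ratio $[2,2,\ldots]$ one has
$\beta_i=C_0h_i(\eps)\eps^{-1/4}+o(1)$ in the notation of \cite{silver}. Thus (a)
and (b) extend the theorem of that paper from $p>3$ to $p>1/2$, and from one ratio
to uncountably many. The restriction on the upper bound for $m_*$, which is absent
there, is necessary; see the remark after the proof.

Two borderline families are \emph{not} decided: the ratios with $a_n=4$
eventually, and those satisfying \eqref{eq:cond} with arbitrarily long blocks
$2,6,\ldots,2,6$. Among quadratic ratios this leaves only the periods
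$\overline4$ and $\overline{2,6}$. We do not claim that the exponent $1/2$ is optimal.

By (c), continuation fails for almost every $\Omega$ in the reversible case.
Typical phases behave in the opposite way.

\begin{theorem}\label{thm:phases}
Let $\mu=\eps^p$, $p>1/2$. For every quadratic irrational $\Omega$, and for almost
every $\Omega$, the following holds. For almost every sequence of phases
$(\sigma_k)$, with respect to the product of the uniform measures, there is
$\eps_0>0$ such that for all $\eps\in(0,\eps_0)$ the function $\M$ has exactly 4
zeros. They are simple, with $m_*\ge\mu\,\eps^{1/4+o(1)}\ee^{-\beta_2}$.
\end{theorem}

\section{Frequency vectors of Roth type}\label{sec:freq}

Let $p_n/q_n$ be the convergents of $\Omega$, and put
\[
  v_n=(-p_n,q_n),\quad N_n=|v_n|,\quad d_n=|\scp{v_n}\omega|,\quad
  X_n=\frac{d_{n-1}}{d_n},\quad Y_n=\frac{N_{n-1}}{N_n},\quad \xi_n=X_n+Y_n.
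\]
The vectors $v_{n-1},v_n$ form a basis of $\Z^2$, the signs of $\scp{v_n}\omega$
alternate, and $v_{n+1}=a_{n+1}v_n+v_{n-1}$. This gives
\begin{equation}\label{eq:cf}
  X_n=a_{n+1}+\frac1{X_{n+1}},\quad \frac1{Y_{n+1}}=a_{n+1}+Y_n,\quad
  \xi_{n-1}=\frac1{X_n}+\frac1{Y_n},\quad N_nd_n\xi_n=1+\Omega.
\end{equation}
When $n$ is fixed we abbreviate $a=a_{n+1}$, $X=X_n$, $Y=Y_n$ and
$X'=X-a=1/X_{n+1}$. By \eqref{eq:roth} and \eqref{eq:cf},
$a_{n+i}=N_n^{o(1)}$ for each fixed $i$. Hence
\begin{equation}\label{eq:subpoly}
  X,\quad X',\quad 1-X',\quad Y,\quad 1-Y\qquad\text{are all }N_n^{o(1)}.
\end{equation}
They are $\sim1$ if $\Omega$ is of constant type.

Call $\Omega$ \emph{regular} if, in addition, $|\xi_n-2|\ge N_n^{-o(1)}$.

\begin{lemma}\label{lm:regular}
Every quadratic ratio, almost every ratio, and every ratio satisfying
\eqref{eq:cond} is regular.
\end{lemma}

\begin{proof}
Let $\Omega$ be quadratic. Along each residue class modulo the period, $X_n$ is
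eventually a fixed quadratic irrational. By Galois' theorem on reversed periods,
$-Y_n$ tends to its conjugate. So $\xi_n$ has finitely many limit points, all
irrational.

Next, fix $a_1,\ldots,a_n$. This determines $Y_n$, and the conditional Lebesgue
distribution of $1/X_n$ has density at most $2$. Thus $\{|\xi_n-2|<n^{-2}\}$ has
measure at most $4n^{-2}$. The Borel--Cantelli lemma and the exponential growth of
$N_n$ give the second claim. Under \eqref{eq:cond} we have $\xi_n-2\ge Y_n\sim1$.
\end{proof}

For given $n$ and $\eps$, set
\[
  U=\rho N_n,\qquad V=\frac{\pi d_n}{2\sqrt\eps},\qquad t=\ee^{V-U},\qquad
  v_{n,m}=v_{n-1}+mv_n,\qquad G=\eps^{-1/5}.
\]
The \emph{transition value} $\hat\eps_n$ is defined by $t=1$. The number $G$ is
our threshold: a gap $G$ between exponents gives a factor $\Ord(\eps^\infty)$,
while any quantity $\gtrsim\eps^{-1/4}$ is much larger than $G$.

For $k=jv_{n-1}+mv_n$ we have
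\begin{equation}\label{eq:bt}
  \beta(k)\ge\tilde\beta(k):=\rho|k_2-k_1|+\frac\pi2|\lambda_k|=U|m+jY|+V|m-jX|.
\end{equation}
Equality holds unless $k_1k_2>0$, and in that case $\tilde\beta(k)\ge\eps^{-1/2}$.
So the two norms agree on all integer vectors of norm $\lesssim\eps^{-1/4}$.

\begin{lemma}\label{lm:lattice}
For $\eps$ small enough the following hold, up to the signs of $S_1$ and $S_2$.
\begin{itemize}
\item[\rm(a)] $S_1=v_n$ for some $n$. The quantities $U,V,\beta_1,\beta_2$ are
$\eps^{-1/4+o(1)}$, and so are $|k|$ and $|\lambda_k|$ for $k=v_{n,m}$,
$-1\le m\le a+1$. For constant type they are all $\sim\eps^{-1/4}$.
\item[\rm(b)] $S_2=v_{n,m_0}$ for some $m_0$, and
$\beta(jv_{n-1}+mv_n)\ge\beta_2+G$ if $|j|\ge2$. In particular $S_1,S_2$ form a
basis of $\Z^2$.
\item[\rm(c)] The set $W=\{m:\beta(v_{n,m})<\beta_2+G\}$ is contained in
$\{-1,0\}$, in $\{0,\ldots,a\}$, or in $\{a,a+1\}$. If $a_n,a_{n+2}\ge2$, it is
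contained in $\{0,\ldots,a\}$.
\item[\rm(d)] If $\Omega$ is regular, then
\begin{equation}\label{eq:sep}
  \beta(v_{n,m})\ge\beta_1+G\qquad\text{for all }m\ne m_0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $N_i\le\eps^{-1/4}<N_{i+1}$, then $d_i\le2/N_{i+1}$, and so
$\beta_1\le\beta(v_i)\preceq\eps^{-1/4}$. We may therefore take $S_1=(-p',q')$
with $p',q'\ge0$. Choose $n$ with $N_n\le|S_1|<N_{n+1}$ and write
$S_1=jv_{n+1}+mv_n$, so that $|S_1|=jN_{n+1}+mN_n$. If $j\ne0$, then $jm<0$, and
$|\scp{S_1}\omega|=|j|d_{n+1}+|m|d_n>d_n$. This contradicts minimality, so
$S_1=v_n$.

Now $U+V=\beta_1\preceq\eps^{-1/4}$, and $UV\sim\eps^{-1/2}/\xi_n$ by
\eqref{eq:cf}. This estimates $U$ and $V$. The rest follows from
\eqref{eq:subpoly}, \eqref{eq:bt} and $\beta_1\le\beta_2\le\beta(v_{n-1})$.

(b) Put $\phi(m)=U|m+Y|+V|m-X|$ and $b=\min_{m\in\Z}\phi(m)$. Then
$\beta_1\le b\lesssim\eps^{-1/4}$. Let $k=jv_{n-1}+mv_n$ with $j\ge2$. The point
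$k/j$ lies within $\tilde\beta$-distance $\beta_1/2$ of some $v_{n,m'}$. Hence
$\tilde\beta(k)\ge jb/2$, which suffices for $j\ge3$. If $j=2$ and $m$ is even,
then $\tilde\beta(k)\ge2b$.

If $j=2$ and $m$ is odd, both $(k\pm v_n)/2$ have the form $v_{n,m'}$. With
$K_1=U|m+2Y|$ and $K_2=V|m-2X|$ we get
\[
  2b\le\tfrac12\bigl(\tilde\beta(k+v_n)+\tilde\beta(k-v_n)\bigr)
   =\max(K_1,U)+\max(K_2,V)\le\tilde\beta(k)+\beta_1-\min(U,V).
\]
The last step uses that $K_1+K_2\ge U+V$ forces $K_1\ge U$ or $K_2\ge V$. Thus
$\tilde\beta(k)\ge b+\min(U,V)$. In all cases $\beta(k)\ge b+G$, and so $b=\beta_2$.

(c) The function $\phi$ is convex, so $W$ is an interval of integers. Its slope is
$\mp\beta_1$ outside $[-1,a+1]$, so $W\subset[-1,a+1]$. Its second differences at
$0$ and at $a$ are $2U(1-Y)$ and $2V(1-X')$, and both exceed $2G$. Hence $W$
contains neither $\{-1,0,1\}$ nor $\{a-1,a,a+1\}$. Finally,
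\begin{equation}\label{eq:ends}
  \phi(-1)-\phi(0)=V+U(1-2Y),\qquad \phi(a+1)-\phi(a)=U+V(1-2X'),
\end{equation}
and both exceed $G$ if $a_n,a_{n+2}\ge2$.

(d) Let $e(m)=\phi(m)-\beta_1$, which is nonnegative on $\Z$. By convexity and (c),
it suffices to exclude $e<G$ at two consecutive integers of $[-1,a+1]$. For
$1\le m\le a-1$ we have $e(m)\ge UY>G$. The remaining pairs are $\{-1,0\}$,
$\{a,a+1\}$ and, when $a=1$, $\{0,1\}$. By \eqref{eq:cf},
\begin{align*}
  (1-Y)\,e(-1)-Y\,e(0)&=VXY\,(\xi_{n-1}-2),\\
  (1-X')\,e(a+1)-X'\,e(a)&=UX'(a+Y)\,(\xi_{n+1}-2),\\
  (1-c)\,e(0)+c\,e(1)&=\tfrac12\beta_1(\xi_n-2)
  \qquad\text{if $a=1$, with }c=\tfrac12(X-Y)\in(0,1).
\end{align*}
By regularity the right-hand sides are $\gtrsim\eps^{-1/4}$ in modulus. This
excludes each pair.
\end{proof}

Some convergents never give the first minimum (compare the hidden harmonics of
\cite{FSV18}). Call $n$ \emph{principal} if
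\[
  \xi_n-2\ge\tfrac12\min\{(1-Y_n)^2,\ (1-Y_{n+1})^2,\ Y_n\}.
\]
The first assertion below is a quantitative form of Vahlen's classical theorem on
consecutive convergents.

\begin{lemma}\label{lm:principal}
Of two consecutive indices at least one is principal, and $n$ is principal if
$a_{n+1}\ge2$. If $n$ is large and principal, and $\eps$ is such that
$1/N_n\le t\le N_n$, then $S_1=v_n$, \eqref{eq:sep} holds, and
$W\subset\{0,\ldots,a\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cf}, $\xi_{n-1}+\xi_n-4=(X-1)^2/X+(1-Y)^2/Y\ge(1-Y)^2$. If $a\ge2$,
then $\xi_n-2\ge Y$. This proves the first sentence.

For the second, $|U-V|\le\ln N_n$ and $UV\sim\eps^{-1/2}/\xi_n$ give
$N_n=\eps^{-1/4+o(1)}$. For $k\notin\Z v_n$, \eqref{eq:bt} and \eqref{eq:subpoly}
give $\beta(k)\ge\xi_n\min(U,V)\ge U+V+G$. The differences \eqref{eq:ends} equal
$2U(1-Y)+\ln t$ and $2V(1-X')-\ln t$, so both exceed $G$.
\end{proof}

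\section{Dominant harmonics of the splitting potential}\label{sec:dominant}

In this section the phases are arbitrary, and all estimates are uniform in them.
We fix
\[
  \delta=1/\beta_2=\eps^{1/4+o(1)},\qquad \eta=\mu/\sqrt\eps=\eps^{p-1/2}.
\]
Thus $\mu\delta^{-2}\lesssim\eta$, and every quantity $\tOrd(\eta)$ tends to $0$.
This is how the hypothesis $p>1/2$ is used. We construct first the torus, then its
whiskers, and finally compare $\Lc$ with $\mu L$.

Put $\D=\scp{\omega_\eps}{\partial_\theta}$ and
$\|g\|_r=\sum_k|\hat g_k|\ee^{r|k|}$. This norm is submultiplicative. It satisfies
$\|\partial g\|_{r-h}\preceq\|g\|_r/h$, and
$\|g\circ(\id+u)\|_r\le\|g\|_{r+h}$ if $\|u_1\|_r,\|u_2\|_r\le h$. Also
$\|\partial^lf\|_{\rho-\delta}\preceq\delta^{-2-l}$ for each fixed $l$.

We sum the small divisors as in \cite{Russmann75}. By \eqref{eq:roth}, the numbers
$\scp k\omega$ with $|k|\le N$ are $c_\nu(2N)^{-1-\nu}$-separated. Hence
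$\sum_{0<|k|\le N}|\scp k\omega|^{-1}\le C_\nu N^{1+2\nu}$. Summation by parts
gives, uniformly for $0<h\le\delta$,
\begin{equation}\label{eq:div}
  \sum_{k\ne0}\frac{\ee^{-h|k|}}{|\lambda_k|}\le C'_\nu\sqrt\eps\,h^{-1-2\nu},
  \qquad\text{and so}\qquad
  \sum_{k\ne0}\frac{\ee^{-h|k|}}{|\lambda_k|}\lesssim\delta\,(\delta/h)^2.
\end{equation}
This also bounds the operator $\D^{-1}$, on functions of zero mean, from
$\|\cdot\|_r$ to $\|\cdot\|_{r-h}$.

The next lemma gives the torus. That no twist condition is needed for Hamiltonians
of this form goes back to \cite{Gallavotti94}.

\begin{lemma}\label{lm:torus}
For $\eps$ small there is a real-analytic $w:\T^2\to\R^2$, odd in the reversible
case, with $\|w\|_{\rho-3\delta}+\delta\|\partial w\|_{\rho-3\delta}\lesssim\mu\delta$
and the following property. With $M=\Id+\Lambda\,\partial w$, the change
$\varphi=\theta+\Lambda w(\theta)$, $I=\D w(\theta)+M^{-\top}J$ is symplectic and
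transforms $H$, up to a constant, into
\begin{equation}\label{eq:Hnew}
  \scp{\omega_\eps}J+\tfrac12\scp{\tilde\Lambda(\theta)J}J+\frac{y^2}2
  +(\cos x-1)\bigl(1+\mu F(\theta)\bigr).
\end{equation}
Here $\tilde\Lambda=M^{-1}\Lambda M^{-\top}$ and $F=f\circ(\id+\Lambda w)$ satisfy
$\|\tilde\Lambda\|_{\rho-3\delta}\preceq1$ and $\|F-f\|_{\rho-3\delta}\lesssim\eta$.
\end{lemma}

\begin{proof}
We solve $e(w):=\D^2w+\mu\nabla f(\theta+\Lambda w)=0$ by Newton's method. Start
from $w^0=-\mu\D^{-2}\nabla f$. By \eqref{eq:div} with $h=\delta/3$,
\[
  \|w^0\|_{\rho-\delta}\le\mu\sum_{k\ne0}|k|\,\ee^{-\delta|k|}\lambda_k^{-2}
  \lesssim\mu\delta,\qquad
  \|e(w^0)\|_{\rho-2\delta}\lesssim\mu\delta^{-4}\cdot\mu\delta .
\]

\emph{The Newton step.} Given $w$ with error $e$, put
$\tilde M=\Id+\partial w\,\Lambda$, so that $\Lambda\tilde M=M\Lambda$. Put also
$\Sigma=M^\top\D\partial w-(\D\partial w)^\top M$. This is the matrix of the
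pull-back of the symplectic form by $\theta\mapsto(\theta+\Lambda w,\D w)$. The
form is exact, so $\Sigma$ has zero mean. Let $f''$ be the Hessian of $f$ at
$\theta+\Lambda w$. From $\partial e=\D^2\partial w+\mu f''M$ we obtain
$\D\Sigma=M^\top\partial e-(\partial e)^\top M$ and, for any $z:\T^2\to\R^2$,
\begin{equation}\label{eq:lin}
  (\D^2+\mu f''\Lambda)(\tilde Mz)=\partial e\,\Lambda z
  +M^{-\top}\bigl[\D(M^\top\tilde M\,\D z)+\Sigma\Lambda\,\D z\bigr].
\end{equation}
The function
$M^\top e=\D^2w+(\partial w)^\top\Lambda\D^2w+\mu\nabla(f\circ(\id+\Lambda w))$
has zero mean, as one sees by integrating the middle term by parts. So we can
define $z$, of zero mean, by
\[
  \D z=(M^\top\tilde M)^{-1}\bigl(c-\D^{-1}(M^\top e)\bigr).
\]
Here $c\in\R^2$ is the unique vector for which the right-hand side has zero mean;
it exists because $M^\top\tilde M$ is close to $\Id$. By \eqref{eq:lin}, the error
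of $w+\tilde Mz$ is $\partial e\,\Lambda z+M^{-\top}\Sigma\Lambda\D z$ plus the
quadratic Taylor remainder of $\mu\nabla f$.

\emph{Convergence.} At step $j$ use the width $r_j=\rho-3\delta+2^{-j}\delta$ and
three losses $h=(r_j-r_{j+1})/3$. By \eqref{eq:div}, $\D^{-1}$ has norm
$\Gamma\lesssim4^j\delta$. As long as $\|\Lambda w\|\le\delta$ and $\|\partial w\|$
is small, we have $\|\D z\|\preceq\Gamma\|e\|$, $\|z\|\preceq\Gamma^2\|e\|$ and
$\|\Sigma\|\preceq\Gamma\|e\|/h$. The new error is therefore
$\preceq(\Gamma^2/h+\mu\delta^{-5}\Gamma^4)\|e\|^2$.

For $\epsilon_j=\delta\|e(w^j)\|_{r_j}$ this reads
$\epsilon_{j+1}\le K\,256^j\epsilon_j^2$, with $K\lesssim1$ independent of $j$, and
$\epsilon_0\lesssim\mu\eta$. Hence $K\,256^{j+1}\epsilon_j\le(256K\epsilon_0)^{2^j}$.
The corrections to $w$ and to $\delta\,\partial w$ have total size
$\lesssim\delta\sum_j32^j\epsilon_j\lesssim\mu\eta\delta$. This closes the
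induction and gives a solution with the stated bound. Each step preserves oddness
of $w$ when $f$ is even.

In the limit $\Sigma=0$, so the change of variables is symplectic. The torus
$\{J=0,\ x=y=0\}$ is invariant and has dense orbits, so $H$ is constant on it.
Since $M\omega_\eps=\omega_\eps+\Lambda\D w$, we obtain \eqref{eq:Hnew}. Finally,
$\|F-f\|_{\rho-3\delta}\lesssim\delta^{-3}\cdot\mu\delta$.
\end{proof}

We seek the whiskers as Lagrangian graphs $x=x_0(s)$, $y=y_0+\partial_sT/y_0$,
$J=\nabla T$, where $T=T(s,\theta)$ and $\nabla=\partial_\theta$. The
Hamilton--Jacobi equation of \eqref{eq:Hnew} is
\begin{equation}\label{eq:HJ}
  (\partial_s+\D)T=\frac{2\mu F}{\cosh^2s}-\Q(T,T),\qquad
  \Q(T,T')=\frac{\cosh^2s}8\,\partial_sT\,\partial_sT'
  +\frac12\scp{\tilde\Lambda\nabla T}{\nabla T'}.
\end{equation}
Write $s=s_1+\ii s_2$, and define
\[
  D^\ut=\{s_1<4\delta,\ s_1+|s_2|<\tfrac\pi2-5\delta\},\qquad
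  d(s)=\tfrac\pi2-|s_2|-2s_1,\qquad \varpi(s)=\ee^{-s_1}\min(d(s),1).
\]
On $D^\ut$ we have $d>5\delta-s_1>\delta$, and
$d\sim|s_1|+\bigl|\frac\pi2-|s_2|\bigr|$. Since $|\cosh s|^2=\sinh^2s_1+\cos^2s_2$,
it follows that $|\cosh s|\sim\varpi(s)\succeq\delta$.

To absorb the loss of a derivative in $\theta$, we let the width of analyticity
depend on $s_1$:
\[
  \chi(s_1)=\int_{-\infty}^{s_1}\frac{\ee^\tau\,\df\tau}{\min(5\delta-\tau,1)},
  \qquad \ell=\chi(4\delta)\preceq\ln\frac1\delta,\qquad
  r(s_1)=\rho-3\delta-\frac\delta\ell\,\chi(s_1).
\]
Note that $r\ge\rho-4\delta$ and $1/\varpi(s)\le\chi'(s_1)$. For functions whose
Fourier coefficients are analytic in $D^\ut$, put
\[
  \|g\|_{(l)}=\sum_k\sup_{D^\ut}\varpi(s)^l\,|\hat g_k(s)|\,\ee^{r(s_1)|k|},\qquad
  [T]=\|T\|_{(1)}+\|\partial_sT\|_{(2)}+\delta\|\nabla T\|_{(1)}.
\]
Since $\|gg'\|_{(l+l')}\le\|g\|_{(l)}\|g'\|_{(l')}$, we have
\begin{equation}\label{eq:Q}
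  \|\Q(T,T')\|_{(2)}\preceq\delta^{-2}[T][T'].
\end{equation}
On $D^\st=-D^\ut$ we use the reflected norms.

\begin{lemma}\label{lm:whiskers}
For $\eps$ small, the whiskers are given by real-analytic solutions $T^{\ut,\st}$
of \eqref{eq:HJ} on $D^{\ut,\st}$. They satisfy $[T^{\ut,\st}]\lesssim\mu$ and
$[T^{\ut,\st}-T_1^{\ut,\st}]\lesssim\mu\eta$, where for real $s$
\[
  T_1^{\ut,\st}(s,\theta)=\int_{\mp\infty}^0
  \frac{2\mu f(\theta+\tau\omega_\eps)}{\cosh^2(s+\tau)}\,\df\tau.
\]
The splitting potential is given by
$\Lc(\theta+\Lambda w(\theta))=(T^\ut-T^\st)(0,\theta)$. It depends continuously
on $\eps$ in $C^2(\T^2)$, and it is even in the reversible case.
\end{lemma}

\begin{proof}
Let $\zeta_k=-1+\ii\sgn\lambda_k$. The rays $s+\tau\zeta_k$, $\tau\ge0$, stay in
$D^\ut$, and $d(s+\tau\zeta_k)\ge d(s)+\tau$. The formula
\[
  \widehat{(\G g)}_k(s)=-\zeta_k\int_0^\infty
  \ee^{\ii\lambda_k\zeta_k\tau}\,\hat g_k(s+\tau\zeta_k)\,\df\tau
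\]
defines a right inverse of $\partial_s+\D$ that preserves real-analyticity. The
exponential has modulus $\ee^{-|\lambda_k|\tau}$, and both $\varpi$ and $r$
increase along the rays. Moreover,
\[
  \int_0^\infty\frac{\varpi(s)\,\df\tau}{\varpi(s+\tau\zeta_k)^2}\preceq1,\qquad
  \int_0^\infty|\lambda_k|\,\ee^{-|\lambda_k|\tau}\,\df\tau\le1,
\]
\[
  \int_0^\infty\frac{|k|\,\varpi(s)}{\varpi(s+\tau\zeta_k)^2}\,
  \ee^{-|k|(r(s_1-\tau)-r(s_1))}\,\df\tau
  \le\int_0^\infty|k|\,\chi'(s_1-\tau)\,
  \ee^{-\frac{\delta|k|}\ell(\chi(s_1)-\chi(s_1-\tau))}\,\df\tau\le\frac\ell\delta.
\]
These three inequalities bound $\|\G g\|_{(1)}$, $\|\D\G g\|_{(2)}$ and
$\|\nabla\G g\|_{(1)}$, respectively. As $\partial_s\G g=g-\D\G g$, we get
\begin{equation}\label{eq:G}
  [\G g]\preceq\ell\,\|g\|_{(2)}.
\end{equation}

Let $g=2\mu f/\cosh^2s$. Rotating the rays shows that $\G g=T_1^\ut$. For this
term we improve on \eqref{eq:G}. The mode $k=0$ contributes $\tOrd(\mu)$ to
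$[T_1^\ut]$. A mode $k\ne0$ of $T_1^\ut$ has $\|\cdot\|_{(2)}$-norm
$\preceq\mu\,\ee^{-3\delta|k|}/|\lambda_k|$. Now use
$\|\cdot\|_{(1)}\preceq\delta^{-1}\|\cdot\|_{(2)}$, $\partial_s\G g=\G\partial_sg$
and $|\tanh s|\preceq\delta^{-1}$. With \eqref{eq:div}, they give
\[
  [T_1^\ut]\lesssim\mu+\frac\mu\delta\sum_{k\ne0}
  \frac{(1+\delta|k|)\,\ee^{-3\delta|k|}}{|\lambda_k|}\lesssim\mu.
\]

Consider the map $T\mapsto T_1^\ut+\G\bigl(2\mu(F-f)\cosh^{-2}s-\Q(T,T)\bigr)$ on
the ball $[T-T_1^\ut]\le\mu$. By \eqref{eq:Q}, \eqref{eq:G} and
Lemma~\ref{lm:torus}, its image lies within $\tOrd(\mu\eta)$ of $T_1^\ut$, and its
Lipschitz constant is $\tOrd(\eta)$. Its fixed point is $T^\ut$.

The corresponding graph is Lagrangian and lies in an energy level, so it is
invariant. On it $\dot s=1+\partial_sT^\ut/y_0^2=1+o(1)$, and $(x,y,J)\to0$
exponentially in backward time. It is therefore the required part of the unstable
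whisker.

Next, let $T$ be the solution obtained in this way from $f(-\theta)$, $F(-\theta)$
and $\tilde\Lambda(-\theta)$, and put $T^\st(s,\theta)=-T(-s,-\theta)$. On $s=0$
the actions $I$ of the two whiskers differ by $M^{-\top}\nabla(T^\ut-T^\st)$,
which gives the formula for $\Lc$. In the reversible case $T=T^\ut$ and $w$ is
odd, so $\Lc$ is even.

Finally, the iterates here and in Lemma~\ref{lm:torus} are defined by formulas that
do not involve $\delta$. They are continuous in $\eps$ by dominated convergence.
Locally in $\eps$, they converge uniformly on a fixed complex neighborhood of
$\{0\}\times\T^2$. This proves the continuity of $\Lc$.
\end{proof}

\begin{lemma}\label{lm:melnikov}
For $\eps$ small there is an analytic diffeomorphism $\Phi$ of $\T^2$ such that,
uniformly in $k\ne0$ and $\theta\in\T^2$,
\[
  |\Df\Phi-\Id|\lesssim\eta,\qquad
  |\scp k{\Phi(\theta)-\theta}|\lesssim\eta\,\delta\beta(k),
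\]
and the function $\K=\Lc\circ\Phi$ satisfies
\begin{equation}\label{eq:error}
  |\hat\K_k-\mu\hat L_k|\lesssim\eta\,\frac\mu{\eps^{1/4}}\,
  \ee^{-(1-C\delta)\beta(k)}.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{eq:HJ} for $T^\ut$ and $T^\st$, we see that
$\Delta=T^\ut-T^\st$ is annihilated by
$(1+Z_0)\partial_s+\scp{\omega_\eps+Z'}\nabla$, where
\[
  Z_0=\tfrac18\cosh^2s\;\partial_s(T^\ut+T^\st),\qquad
  Z'=\tfrac12\tilde\Lambda\nabla(T^\ut+T^\st).
\]
Let $R=\{|s_1|\le\delta,\ |s_2|\le\frac\pi2-12\delta\}$. Its closed
$2\delta$-neighborhood $R^+$ lies in $D^\ut\cap D^\st$. Put
\[
  |g|_l=\sum_k\ee^{(\rho-6\delta)|k|}\sup_R|\cosh s|^l|\hat g_k(s)|,
\]
and define $|g|_l^+$ in the same way with $R^+$ and $\rho-4\delta$. By
Lemma~\ref{lm:whiskers},
\[
  |Z_0|_1^+\lesssim\mu,\qquad |Z'|_1^+\lesssim\mu/\delta,\qquad
  |\Delta|_0^+\lesssim\mu/\delta.
\]

Suppose that the components of $u=(u_0,u')$ and of $\tilde u$ have
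$|\cdot|_0\le\delta$. Then, for $l=0,1$,
\begin{equation}\label{eq:comp}
  |g\circ(\id+u)|_l\preceq|g|^+_l,\qquad
  |g\circ(\id+u)-g\circ(\id+\tilde u)|_l\preceq\delta^{-1}|g|_l^+|u-\tilde u|_0.
\end{equation}
To see this, expand
$g\circ(\id+u)=\sum_{k,j}\frac1{j!}\hat g_k^{(j)}(s)\,u_0^j\,\ee^{\ii\scp k{\theta+u'}}$.
Then apply Cauchy's inequalities on discs of radius $2\delta$, on which
$|\cosh s|$ varies by a bounded factor.

A right inverse $\G_0$ of $\partial_s+\D$ on $R$ is given on the $k$-th mode by
$\int^s\ee^{\ii\lambda_k(s'-s)}\hat g_k(s')\,\df s'$, starting at
$\ii(\frac\pi2-12\delta)\sgn\lambda_k$. Integrate first vertically and then
horizontally. On this path the exponential has modulus at most $1$, and
$\int|\df s'|/|\cosh s'|\preceq\ln(1/\delta)$. Thus $|\G_0g|_0\lesssim|g|_1$.

By \eqref{eq:comp}, the map $u\mapsto\G_0\bigl((Z_0,Z')\circ(\id+u)\bigr)$ is a
contraction of the ball of radius $\delta$, with constant $\tOrd(\eta)$. Its fixed
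point is real-analytic and satisfies
\begin{equation}\label{eq:u}
  |u_0|_0\lesssim\mu,\qquad |u'|_0\lesssim\mu/\delta.
\end{equation}
By the chain rule, $\partial_s+\D$ annihilates $\Delta\circ(\id+u)$. So the
Fourier coefficients of this function have the form $\hat\K_k\ee^{-\ii\lambda_ks}$,
and for real $s$ it equals $\K(\theta-s\omega_\eps)$. This defines $\K$.

The coefficients of $\Delta_1=T_1^\ut-T_1^\st$ are
$\mu\hat L_k\ee^{-\ii\lambda_ks}$. By \eqref{eq:comp}, \eqref{eq:u} and
Lemma~\ref{lm:whiskers},
\[
  |\Delta\circ(\id+u)-\Delta_1|_0
  \preceq\delta^{-1}|\Delta|_0^+|u|_0+|\Delta-\Delta_1|_0\lesssim\mu\eta/\delta.
\]
Since $\sup_R|\ee^{-\ii\lambda_ks}|=\ee^{(\pi/2-12\delta)|\lambda_k|}$, this gives
\eqref{eq:error}.

It remains to return to the section $s=0$. For real $|s|\le\delta/2$ and real
$\vartheta$, the bounds \eqref{eq:u} hold also for $\nabla u$, and they hold with
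an extra factor $\delta^{-1}$ for $\partial_su$. So the equation
$s+u_0(s,\vartheta)=0$ has a unique solution $s=\varsigma(\vartheta)$, and
$\|\varsigma\|_{C^1}\lesssim\mu$. The map
$\vartheta\mapsto\theta=\vartheta-\varsigma(\vartheta)\omega_\eps$ is then
$\tOrd(\eta)$-close to the identity in $C^1$. Define
\[
  \Phi(\theta)=(\id+\Lambda w)\bigl(\vartheta+u'(\varsigma(\vartheta),\vartheta)\bigr).
\]
Then $\Lc\circ\Phi=\K$ and $|\Df\Phi-\Id|\lesssim\eta$. Also
$\Phi(\theta)-\theta=\varsigma\,\omega_\eps+\tOrd(\mu/\delta)$, which gives the
bound on $\scp k{\Phi(\theta)-\theta}$.
\end{proof}

We shall use two consequences of \eqref{eq:error}. Since $\delta\beta_2=1$,
formula \eqref{eq:Lk} and Lemma~\ref{lm:lattice} give
\begin{equation}\label{eq:dom}
  2\hat\K_k=\mu L_k\,\ee^{-\ii\sigma_k}\bigl(1+\tOrd(\eta)\bigr)
  \qquad\text{for }k=v_n\text{ and for }k=v_{n,m},\ m\in W.
\end{equation}
Also, $|\hat\K_k|\lesssim\mu\eps^{-1/4}\ee^{-(1-C\delta)\beta(k)}$ for all $k\ne0$,
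with a larger $C$. Keeping a factor $\ee^{-\delta\rho|k|}$ for the summation, we get
\begin{equation}\label{eq:tail}
  \sum_{\beta(k)\ge\beta_i+G}|k|^2|\hat\K_k|=\mu\,\ee^{-\beta_i}\,\Ord(\eps^\infty),
  \qquad i=1,2.
\end{equation}

\section{Behavior near the transition values}\label{sec:transition}

With $n$ and $W$ as in Lemma~\ref{lm:lattice}, put
\[
  A=\mu L_{v_n},\qquad B=\mu\sum_{m\in W}L_{v_{n,m}},\qquad
  E^{(\pm)}=\frac\mu B\sum_{m\in W}\bigl(\pm\ee^{\ii\sigma_{v_n}}\bigr)^m
  \ee^{-\ii\sigma_{v_{n,m}}}L_{v_{n,m}},
\]
and $E^*=\min|E^{(\pm)}|$. By \eqref{eq:Lk},
\begin{equation}\label{eq:AB}
  A=\mu\,\eps^{-1/4+o(1)}\ee^{-\beta_1},\qquad
  B=\mu\,\eps^{-1/4+o(1)}\ee^{-\beta_2}.
\end{equation}
For constant type the factors $\eps^{o(1)}$ are $\sim1$. The quantity $E^*$ and the
elimination in the next proof extend the four-harmonic argument of
\cite[\S4]{silver} to any number of harmonics.

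\begin{lemma}\label{lm:critical}
Let $\eps$ be small, and suppose that \eqref{eq:sep} holds and
$E^*\ge\eta^{1/2}$.
\begin{itemize}
\item[\rm(a)] $\Lc$ has exactly 4 critical points, two for each sign $\pm$. They are
nondegenerate, and exactly one of them is a local minimum.
\item[\rm(b)] At these points $|\det\Df^2\Lc|=AB|E^{(\pm)}|(1+o(1))$ and
$m_*\gtrsim\sqrt\eps\,BE^*$. For constant type, $m_*\succeq\sqrt\eps\,BE^*$, and
$m_*\preceq\sqrt\eps\,B$ if $\beta_2-\beta_1$ exceeds a certain constant.
\item[\rm(c)] In the reversible case, the local minimum is the symmetric point
$\theta_*$ with
\[
  \cos\scp{v_n}{\theta_*}=-1,\qquad \cos\scp{v_{n-1}}{\theta_*}=-\sgn E^{(-)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
At corresponding critical points $\Df^2\K=\Df\Phi^\top\,\Df^2\Lc\,\Df\Phi$. So the
eigenvalues agree up to factors $1+o(1)$, and we may work with $\K$. By
Lemma~\ref{lm:lattice}(b), $\psi_i=\scp{S_i}\theta$ are coordinates on $\T^2$. Write
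\[
  \K=g_0(\psi_1)+\operatorname{Re}\bigl(g_1(\psi_1)\ee^{\ii\psi_2}\bigr)+g_2(\psi),
  \qquad g_1=\sum_{m\in W}2\hat\K_{v_{n,m}}\ee^{\ii(m-m_0)\psi_1},
\]
where $g_0$ collects all the harmonics in $\Z S_1$. The coordinate change and its
inverse have entries $\lesssim\eps^{-1/4}$, and $|m-m_0|\lesssim1$ on $W$. Hence
\eqref{eq:dom}, \eqref{eq:tail} and Lemma~\ref{lm:lattice} give
\[
  \|g_0'+A\sin(\psi_1-\sigma_{v_n})\|_{C^1}\lesssim\eta A,\qquad
  \|g_1\|_{C^2}\lesssim B\lesssim A,\qquad \|g_2\|_{C^2}=B\,\Ord(\eps^\infty).
\]
The term $m=m_0$ does not appear in $g_1'$, so \eqref{eq:sep} gives
$\|g_1'\|_{C^1}=A\,\Ord(\eps^\infty)$. This holds even when $A$ and $B$ are
comparable.

Thus $\partial_{\psi_1}\K=g_0'(\psi_1)+A\,\Ord(\eps^\infty)$ in $C^1$. Its zero set
consists of two graphs $\psi_1=\gamma_\pm(\psi_2)$, with
\[
  \ee^{\ii\gamma_\pm}=\pm\ee^{\ii\sigma_{v_n}}+\tOrd(\eta),\qquad
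  \gamma_\pm'=\Ord(\eps^\infty),\qquad
  k_{11}:=\partial^2_{\psi_1}\K=\mp A(1+o(1))\ \text{ on them}.
\]
The critical points are the zeros of
$h_\pm(\psi_2)=\partial_{\psi_2}\K(\gamma_\pm(\psi_2),\psi_2)$. In $C^1$ we have
\begin{equation}\label{eq:h}
  h_\pm=B\operatorname{Re}\Bigl(\ii\,(\pm\ee^{\ii\sigma_{v_n}})^{-m_0}
  E^{(\pm)}\ee^{\ii\psi_2}\Bigr)+B\,\tOrd(\eta).
\end{equation}
As $E^*\ge\eta^{1/2}$, each $h_\pm$ has exactly two zeros. At these, $h_\pm'$ takes
opposite signs and has modulus $B|E^{(\pm)}|(1+o(1))$.

At a critical point, the Hessian in the variables $\theta$ is
\begin{equation}\label{eq:hess}
  \Df^2\K=k_{11}\,\tilde S\tilde S^\top+h_\pm'\,S_2S_2^\top,\qquad
  \tilde S=S_1-\gamma_\pm'S_2,\qquad |\det(\tilde S,S_2)|=1.
\end{equation}
This proves (a) and the formula for the determinant. The smaller eigenvalue has
modulus $|\det\Df^2\K|/\|\Df^2\K\|$, and $\|\Df^2\K\|\lesssim A/\sqrt\eps$. For
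constant type this norm is $\preceq A/\sqrt\eps$, and it is $\sim A/\sqrt\eps$ once
$B/A$ is small enough. This proves (b).

In the reversible case, the 4 critical points of $\Lc$ must be the symmetric ones.
At the minimum of $\K$ we have $k_{11}>0$ and $h_-'>0$. By \eqref{eq:h}, this means
$\cos\psi_1=-1+o(1)$ and $\cos(\psi_2-m_0\psi_1)=-\sgn E^{(-)}+o(1)$. These two
angles are $\scp{v_n}\theta$ and $\scp{v_{n-1}}\theta$. By
Lemma~\ref{lm:melnikov}, $\Phi$ changes them by $\tOrd(\eta)$. This proves (c).
\end{proof}

\begin{remark}
If $W$ has a single element, then \eqref{eq:sep} holds and $E^*=1$, whatever the
phases. So, away from the changes of the second dominant harmonic, there are
exactly 4 orbits. In particular $\kappa=1$ in \cite{quadratic} for every quadratic
ratio.
\end{remark}

For $0\le m\le a$, formulas \eqref{eq:Lk} and \eqref{eq:bt} show that $L_{v_{n,m}}$
is proportional to $(X-m)t^m$, up to a factor $1+\Ord(\eps^\infty)$. We therefore
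introduce the polynomial
\[
  P_n(t)=\sum_{m=0}^{a}(X-m)\,t^m.
\]
The terms with $m\notin W$ are negligible. Hence, if $W\subset\{0,\ldots,a\}$,
\begin{equation}\label{eq:EP}
  E^{(\pm)}=\sum_{m=0}^a\frac{(X-m)t^m}{P_n(t)}
  \bigl(\pm\ee^{\ii\sigma_{v_n}}\bigr)^m\ee^{-\ii\sigma_{v_{n,m}}}+\Ord(\eps^\infty).
\end{equation}
In the reversible case $E^{(+)}=1$, and \eqref{eq:EP} becomes
$E^{(-)}=P_n(-t)/P_n(t)+\Ord(\eps^\infty)$. It remains to study the sign of
$P_n(-t)$.

\begin{lemma}\label{lm:poly}
\begin{itemize}
\item[\rm(a)] Under the hypotheses of Theorem~\ref{thm:main}(b), there is $c>0$ such
that $P_n(-t)\ge c\,P_n(t)$ for all large $n$ and all $t>0$.
\item[\rm(b)] Under the hypotheses of Theorem~\ref{thm:main}(c), suppose that $a_n$
is eventually even. Then there are $c>0$ and $t\in\{2,\frac52,4\}$ such that
$P_n(-t)\le-c\,P_n(t)$ for infinitely many $n$.
\end{itemize}
\end{lemma}

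\begin{proof}
For even $a$, direct multiplication gives
\begin{equation}\label{eq:P}
  (1+t)^2P_n(-t)=X+(X+1)t-t^{a+1}(1-X'-X't).
\end{equation}

(a) If $a=4$ or $a=6$, then $a_{n+2}=2$ and $a_{n+3}\ge2$, so
$\frac25\le X'\le\frac12$. For such $X'$,
\[
  t^{a+1}(1-X'-X't)\le\tfrac15t^{a+1}(3-2t)\le\tfrac15\bigl(\tfrac32\bigr)^7<4<X.
\]
Hence $P_n(-t)>0$ by \eqref{eq:P}.

If $a=2$, then $P_n(-t)=X't^2-(1+X')t+2+X'$. Its discriminant is $1-6X'-3X'^2$,
which is negative exactly when $X_{n+1}=1/X'<3+2\sqrt3$. Now $X_i<5$ if
$a_{i+1}\le4$. If $a_{i+1}=6$, then $a_{i+2}=2$ and $X_i=\Psi(X_{i+2})$, where
$\Psi(z)=6+1/(2+1/z)$. The map $\Psi$ is increasing and fixes $3+2\sqrt3>5$. Since
the blocks $2,6,\ldots,2,6$ have bounded length, there is $l$ such that
$X_i\le\Psi^l(5)<3+2\sqrt3$ for all large $i$.

In each case, $X'$ ranges in a compact subset of $(0,1)$ on which $P_n(-t)>0$ for
all $t\ge0$. The quotient $P_n(-t)/P_n(t)$ is a continuous function of $X'$ and
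$t\in[0,\infty]$, equal to $1$ at $t=\infty$. Compactness gives $c$.

(b) Infinitely often $a_{n+1}a_{n+2}\ge16$, and every run of $4$'s ends. So one of
the following cases occurs for infinitely many $n$.
\begin{itemize}
\item $a=2$ and $a_{n+2}\ge8$. Then $X'<\frac18$ and $P_n(-4)=13X'-2<-\frac38$.
\item $a=4$, and either $a_{n+2}\ge6$ or $(a_{n+2},a_{n+3})=(4,2)$. Then
$X'<\frac3{13}$ and
$P_n(-\frac52)=\frac{451}{16}X'-\frac{53}8<-\frac{25}{208}$.
\item $a\ge6$ and $a_{n+2}\ge4$. Then $X'<\frac14$, and \eqref{eq:P} gives
$9P_n(-2)\le3a+3-2^{a-1}\le-2^a/6$.
\end{itemize}
In the first two cases $P_n(t)$ is bounded. In the third, $P_n(2)\le2^{a+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lm:melnikov}, $\max|\M|\sim\max|\nabla\K|$. Moreover
\[
  |S_1||\hat\K_{S_1}|\preceq\max|\nabla\K|\preceq\sum_k|k||\hat\K_k|.
\]
Both sides have the stated size, by \eqref{eq:dom}, \eqref{eq:tail}, \eqref{eq:AB}
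and Lemma~\ref{lm:lattice}. This argument is valid for arbitrary phases.

(b) By Lemmas~\ref{lm:regular} and~\ref{lm:lattice}, for all small $\eps$ we have
\eqref{eq:sep} and $W\subset\{0,\ldots,a\}$. By \eqref{eq:EP} and
Lemma~\ref{lm:poly}(a), $E^*\sim1$. Since $\Omega$ is of constant type,
Lemma~\ref{lm:critical} and \eqref{eq:AB} give all the claims.

(c) Suppose instead that the four symmetric points are nondegenerate for all small
$\eps$. By the continuity in Lemma~\ref{lm:whiskers}, their Morse indices do not
depend on $\eps$. So the minimum $\theta_*$ is the same point at all small $\eps$ to
which Lemma~\ref{lm:critical} applies.

Let $n$ be large and principal, and choose $\eps$ with $t=1/N_n$. Then
$P_n(-t)/P_n(t)=1+o(1)$. By Lemma~\ref{lm:principal} and \eqref{eq:EP},
Lemma~\ref{lm:critical}(c) applies and gives
$\cos\scp{v_{n-1}}{\theta_*}=\cos\scp{v_n}{\theta_*}=-1$. One of any two
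consecutive indices is principal, so
\begin{equation}\label{eq:odd}
  \scp{v_n}{\theta_*}\equiv\pi\pmod{2\pi}\qquad\text{for all large }n.
\end{equation}
Since $a_{n+1}v_n=v_{n+1}-v_{n-1}$, it follows that $a_n$ is eventually even. In
particular, all large indices are principal.

Now take $t$ and a large $n$ from Lemma~\ref{lm:poly}(b), and the corresponding
$\eps$. Then $E^{(-)}\le-c/2$. Lemmas~\ref{lm:principal} and~\ref{lm:critical}(c)
give $\cos\scp{v_{n-1}}{\theta_*}=1$, which contradicts \eqref{eq:odd}.
\end{proof}

\begin{remark}
The upper bound on $m_*$ in (b) cannot hold for all $\eps$, even for the silver
ratio. Take the symmetric point with $\cos\scp{v_n}\theta=1$ and
$\cos\scp{v_{n+1}}\theta=-1$. By \eqref{eq:hess}, the trace of $\Df\M$ there is
negative at $\hat\eps_n$ and positive at $\hat\eps_{n+1}$. Where it vanishes,
$m_*=|\det\Df\M|^{1/2}\succeq\mu\,\eps^{-1/4}\ee^{-\beta_2}$.
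\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
We prove the statement for every regular $\Omega$, which suffices by
Lemma~\ref{lm:regular}. Then \eqref{eq:sep} holds for all small $\eps$. In view of
Lemma~\ref{lm:critical} and \eqref{eq:AB}, it is enough to show that almost surely
$E^*\ge\eps^{o(1)}$.

Fix $\nu>0$ and put $\alpha=N_n^{-\nu}$. We claim that, outside an event of
probability at most $N_n^{-\nu/2+o(1)}$, one has $E^*\ge\alpha/2$ for all $\eps$
with $S_1=v_n$. These probabilities are summable, and $N_n\preceq\eps^{-1/4}$. So
the Borel--Cantelli lemma, applied to a sequence $\nu\to0$, finishes the proof.

To prove the claim, fix the sign $\pm$. Define $\tau_m$, for $-1\le m\le a+1$, by
$\ee^{\ii\tau_m}=(\pm\ee^{\ii\sigma_{v_n}})^m\ee^{-\ii\sigma_{v_{n,m}}}$. These
angles are independent and uniformly distributed.

If $W\subset\{m,m+1\}$, then $|E^{(\pm)}|\ge\frac12|\sin(\tau_{m+1}-\tau_m)|$.
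Outside an event of probability $\Ord(\alpha)$, this is at least $\alpha$ for
$m=-1,0,a$. By Lemma~\ref{lm:lattice}(c) and \eqref{eq:EP}, it remains to bound
from below, for $a\ge2$, the function
\[
  Z(t)=\sum_{m=0}^ac_m(t)\,\ee^{\ii\tau_m},\qquad c_m(t)=\frac{(X-m)t^m}{P_n(t)}.
\]

Let $K=8X/X'=N_n^{o(1)}$. For $t\notin[1/K,K]$, one of $c_0,c_a$ is at least $3/4$,
so $|Z(t)|\ge1/2$. For $t\in[1/K,K]$, consecutive $c_m$ have ratio in
$[K^{-2},K^2]$. So three of them are at least $K^{-4}/(a+1)=N_n^{-o(1)}$.

The characteristic function of $Z(t)\in\R^2$ is $\prod_mJ_0(c_m|\zeta|)$, where the
Bessel function satisfies $|J_0(r)|\le\min(1,r^{-1/2})$. For fixed $t\in[1/K,K]$
we deduce
\[
  \mathbb P\bigl(|Z(t)|\le2\alpha\bigr)\le\ee^2\,\mathbb E\,\ee^{-|Z(t)|^2/2\alpha^2}
  =\frac{\ee^2\alpha^2}{2\pi}\int_{\R^2}\ee^{-\alpha^2|\zeta|^2/2}
  \prod_mJ_0(c_m|\zeta|)\,\df\zeta\le N_n^{o(1)}\alpha^{3/2}.
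\]
Finally, $|\df Z/\df\ln t|\le a$. Hence $|Z|\ge\alpha$ on $[1/K,K]$ as soon as
$|Z|>2\alpha$ on a suitable grid of $N_n^{o(1)}/\alpha$ points. This fails with
probability at most $N_n^{o(1)}\alpha^{1/2}$, as claimed.
\end{proof}

\begin{remark}
The two quadratic periods left open by Theorem~\ref{thm:main} are exactly critical.
For the period $\overline4$, the polynomial $P_n(-t)$ has a double root at
$t=(3+\sqrt5)/2$. For the period $\overline{2,6}$, the discriminant in the proof of
Lemma~\ref{lm:poly}(a) vanishes. Deciding these cases requires more information on
the error term than \eqref{eq:error} provides.
\end{remark}

\end{document}
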